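\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
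\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Bergman kernels without logarithmic term]{Ball bundles over flag
manifolds and Bergman kernels without logarithmic term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

\noindent
Let $D$ be a relatively compact domain with smooth strictly pseudoconvex
boundary in a complex manifold of dimension $n$, and let $\varrho$ be a
defining function which is positive on $D$. By \cite{f74,bs76} the Bergman
kernel has the form
$$\varphi\,\varrho^{-n-1}+\psi\log\varrho$$
on the diagonal, with $\varphi$ and $\psi$ smooth up to the boundary. We call
$\partial D$ {\it log-free} if $\psi$ vanishes on it to infinite order. This is
a local property of the CR structure. Ramadanov \cite{r81} conjectured that
among domains in $\C^n$ it characterizes the ball. For $n=2$ a log-free
boundary is indeed locally spherical \cite{gr87,b88}.

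For $n\geq 3$ Engli\v{s} and Zhang \cite{ez10} found compact log-free
boundaries which are not spherical, namely circle bundles over compact
Hermitian symmetric spaces. Their work was extended to further flag manifolds
in \cite{alz13} for the Szeg\H{o} kernel and in \cite{lmz17} for the Bergman
kernel. In these examples a group acts transitively on the boundary, and this
is why the logarithm disappears: each Fourier component of the kernel is
constant on the boundary, and by Riemann--Roch the constant is a polynomial in
the frequency. So the following weak form of Ramanadov's problem remains.
{\it Is every compact log-free boundary locally homogeneous?} For the
Szeg\H{o} kernel of a circle bundle, rigidity of this kind was conjectured by
Lu and Tian \cite{lt04} over projective space, and by Arezzo, Loi and Zuddas
\cite{alz12} when infinitely many Fourier components are constant. This raises
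a second question, whether a log-free circle bundle also has a Szeg\H{o} kernel
without logarithmic term. To our knowledge both questions have been open.

In this paper we answer both in the negative, in every dimension $n\geq 3$. The
failure of homogeneity is severe: for every $n\geq 5$ there is a compact
log-free boundary of dimension $2n-1$ whose local symmetry algebra has
dimension $9$ at each point (Theorem \ref{th=main}).

We first construct the domains. They are the unit ball bundles $D$ of
negative, completely reducible, homogeneous vector bundles over flag manifolds.
Their boundaries are links of isolated cone singularities. In most cases the
group which acts transitively on the base has orbits of large codimension in
$\partial D$.

Next we compute the Bergman kernel of $D$. Its Fourier components need not be
constant. However, the kernel differs from that of a single fibre only by a
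quotient of two Weyl dimensions, and this quotient is the eigenvalue of a
central element in the enveloping algebra of the isotropy group. Hence the
kernel of $D$ is obtained by applying a differential operator to a power of the
Cauchy kernel of the ball. In particular it is rational. Fibrewise expansion of
Bergman kernels is the Forelli--Rudin construction \cite{l89}. The device of
turning a dimension polynomial into a differential operator along the fibres is
used, with a torus as structure group, in the inversion of the horospherical
Cauchy transform \cite{gko06}. For sums of line bundles there are closely
related computations in \cite{h17,fe19}; the Hartogs domains in $\C^n$ treated
by Huo \cite{h17} have explicit kernels of the same kind, but in general no
smooth compact strictly pseudoconvex boundary.

Finally we determine all local infinitesimal CR automorphisms of $\partial D$.
In the last section we write out the formulas over the projective line and
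show that there the Szeg\H{o} kernel does have a logarithmic term.

We do not settle Ramadanov's conjecture for bounded domains in $\C^n$: our
domains contain compact subvarieties. The conjectures of \cite{lt04,alz12} are
not settled either. What we show is that the Bergman kernel obeys no general
homogeneity principle from which such statements could be deduced.

\section{Negative homogeneous vector bundles}

\noindent
In this section we fix the notation and introduce the domains which we are
going to study.

\subsection{Flag manifolds}
Let $K$ be a compact, connected, simply connected Lie group and $G=K_\C$. Fix a
maximal torus with positive roots $\Delta^+$. Let $P=L_\C N\neq G$ be a
parabolic subgroup which contains the corresponding Borel subgroup. Here
$L=P\cap K$ and $N$ is the unipotent radical. We set
$$M=G/P=K/L,\qquad m=\dim_\C M\, .$$
Lie algebras are denoted by German letters, and $X\mapsto X^*$ is the
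antilinear map on $\fg$ which equals $-1$ on $\fk$. Thus
$\fg=\fn^*\oplus\fl_\C\oplus\fn$. We split $\Delta^+=\Delta_L^+\cup\Delta_N$
accordingly and write $\rho=\rho_L+\rho_N$ for the half sums. Root vectors
$X_\alpha$, $\alpha\in\Delta^+$, are normalized by
$\mu([X_\alpha,X_\alpha^*])=\la\mu,\alpha\ra$.

By $W_\lambda$, resp.\ $U_\lambda$, we denote the irreducible module of $L$,
resp.\ $K$, with highest weight $\lambda$. Recall that $W_\lambda$ is the space
of $N$-fixed vectors in $U_\lambda$.

\subsection{The ball bundle}
Let $V$ be a unitary $L$-module of dimension $r\geq 2$. We regard it as a
$P$-module on which $N$ acts trivially. Then
$$E=G\times_P V=K\times_L V$$
is a Hermitian holomorphic vector bundle over $M$. Its total space has
dimension $n=m+r$. Throughout the paper we assume that
$$\la\mu,\alpha\ra>0\qquad\text{for all weights $\mu$ of $V$ and all
$\alpha\in\Delta_N$}\, .\leqno{\rm (N)}$$
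Any $V$ satisfies (N) after a twist by a large multiple of the character
$2\rho_N$. Write $B$ and $S$ for the open unit ball and the unit sphere of $V$,
and define
$$D=K\times_L B,\qquad Y=\partial D=K\times_L S\, .$$
As $M$ and $S$ are simply connected, so is $Y$.

\subsection{The cone}
Decompose $V$ orthogonally as $\bigoplus W_{\lambda_i}$. By (N) each
$\lambda_i$ is dominant for $\Delta^+$. So $V$ is the space of $N$-fixed
vectors in $U=\bigoplus U_{\lambda_i}$, and its inner product extends to a
$K$-invariant one on $U$. Consider Kempf's collapsing map \cite{k76}
$$\kappa:E\to U,\ \ [g,v]\mapsto gv\, .$$
It is holomorphic and satisfies $\|\kappa(x)\|=\|x\|$. In particular it is
proper. We write $E^\times$ for the complement of the zero section.

\begin{lemma}\label{lem=emb}
The restriction of $\kappa$ to $E^\times$ is an injective immersion.
\end{lemma}

\begin{proof}
For $u\in U$ define a linear form $\Phi(u)$ on $\fg$ by
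$\Phi(u)(X)=\la Xu,u\ra$. The map $\Phi$ is $K$-equivariant. If $v\in V$, then
$\Phi(v)$ vanishes on $\fn+\fn^*$. Call $v\in V\setminus\{0\}$ {\it reduced} if
$\Phi(v)$ vanishes on all root spaces and is dominant for $\Delta_L^+$. Every
coadjoint orbit of $L$ meets the dominant chamber, so every non-zero $v$ is
$L$-conjugate to a reduced vector. If $v$ is reduced, with weight components
$v_\mu$, then $\Phi(v)=\sum\|v_\mu\|^2\mu$, and (N) gives
\begin{equation}\label{eq=pos}
\la\Phi(v),\alpha\ra>0\qquad(\alpha\in\Delta_N)\, .
\end{equation}

By equivariance it suffices to check that $\kappa$ is an immersion at
$[{\bf 1},v]$ with $v$ reduced. There the differential is
$(Z,w)\mapsto Zv+w$, where $Z=\sum z_\alpha X_\alpha^*\in\fn^*$ and $w\in V$.
The vector $Zv$ is orthogonal to $V$, and
$$\|Zv\|^2=\la[Z^*,Z]v,v\ra=\sum_{\alpha\in\Delta_N}|z_\alpha|^2\,
\la\Phi(v),\alpha\ra\, .$$
By (\ref{eq=pos}) the differential is injective.

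For the injectivity of $\kappa$ we have to show that $kv=v'$, with $k\in K$ and
$v,v'\in V\setminus\{0\}$, implies $k\in L$. We may assume that $v$ and $v'$
are reduced. Then $\Phi(v)$ and $\Phi(v')$ are $K$-conjugate and dominant for
$\Delta^+$, hence equal. So $k$ lies in the stabilizer of $\Phi(v)$. This group
is connected, and it is contained in $L$ by (\ref{eq=pos}).
\end{proof}

Let $p:\PP(E)\to M$ be the bundle of lines in $E$, and let $\cO(-1)$ be the
tautological line bundle on $\PP(E)$.

\begin{corollary}\label{cor=cone} The following assertions hold:
\begin{enumerate}
\item $\kappa$ induces an embedding $\PP(E)\to\PP(U)$, and $\cO(1)$ is ample.
\item $C=\kappa(E)$ is an algebraic cone whose singular set is $\{0\}$.
\item $Y$ is real analytic and strictly pseudoconvex.
\end{enumerate}
\end{corollary}

\begin{proof}
Lemma \ref{lem=emb} gives (1) and the smoothness of $C\setminus\{0\}$. A cone
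which is smooth at its vertex is a linear space. But $\PP(E)$ is not a
projective space, since its second Betti number is at least $2$. This proves
(2). Finally, $\|\kappa\|^2$ is strictly plurisubharmonic on $E^\times$, whence
(3).
\end{proof}

\begin{remark}\label{rem=circle}
The blow-up of $D$ along the zero section is the unit disc bundle of $\cO(-1)$.
It has the same boundary and the same holomorphic $n$-forms as $D$. So $Y$ is a
circle bundle over a Hodge manifold, as in \cite{lt04,ez10,alz13}.
\end{remark}

\section{The $K$-module $A^2(D)$}

\noindent
Let $A^2(D)$ be the Hilbert space of square integrable holomorphic $n$-forms on
$D$. We decompose it along the fibres and compute the reproducing kernel of
each summand on the diagonal.

\subsection{The decomposition of $A^2(D)$}
Let $\nu$ be the measure on $E$ which is composed of the $K$-invariant
probability measure on $M$ and Lebesgue measure on the fibres. The canonical
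bundle of $E$ is the pull-back of
$$\Lambda=\textstyle\bigwedge^mT^*M\otimes\det E^*=G\times_P\C_{-\delta},
\qquad \delta=-2\rho_N+\sum\mu\, ,$$
where $\mu$ runs through the weights of $V$ with multiplicity. In a local
holomorphic trivialization of $E$ the density of $\nu$ depends only on the base
point. So there is a $K$-invariant metric on $\Lambda$ such that the positive
measure attached to an $n$-form $f$ equals $|f|^2\,d\nu$. For an orthonormal
basis $(f_i)$ of $A^2(D)$ we set
$$\cB(x)=\sum_i|f_i(x)|^2\qquad(x\in D)\, .$$
This is the Bergman kernel on the diagonal, divided by $\nu$. It is
$K$-invariant.

Decompose the space of polynomials on $V$, orthogonally in $L^2(B)$, into
irreducible $L$-modules of homogeneous polynomials:
$$\C[V]=\bigoplus_j\cP_j,\qquad \cP_j\simeq W_{\mu_j}^*\, .$$
Let $\cH_j$ be the space of holomorphic sections of
$G\times_P(\cP_j\otimes\C_{-\delta})$. We view its elements as functions
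$f:K\to\cP_j$, with $\|f\|^2=\int_K\|f(k)\|_{L^2(B)}^2\,dk$. Taylor expansion
along the fibres and Fubini's theorem give the Hilbert sum
\begin{equation}\label{eq=dec}
A^2(D)=\bigoplus_j\cH_j\, .
\end{equation}
Here we use that $N$ acts trivially on $V$, so that each $\cP_j$ is a
$P$-submodule.

Define a polynomial of degree $m$ by
\begin{equation}\label{eq=d}
d(\lambda)=\prod_{\alpha\in\Delta_N}
\frac{\la\lambda+\rho,\alpha\ra}{\la\rho,\alpha\ra}\, .
\end{equation}

\begin{lemma}\label{lem=dim}
$\dim\cH_j=d(\mu_j+\delta)\cdot\dim\cP_j$ for all $j$.
\end{lemma}

\begin{proof}
By Bott's theorem \cite{b57}, for every $\Delta_L^+$-dominant weight $\lambda$
the holomorphic Euler characteristic of $G\times_PW_\lambda^*$ is
$\prod_{\alpha\in\Delta^+}\la\lambda+\rho,\alpha\ra/\la\rho,\alpha\ra$. As
$\rho_N$ is orthogonal to $\Delta_L^+$, this number equals
$d(\lambda)\dim W_\lambda$. Take $\lambda=\mu_j+\delta$. It remains to see that
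the higher cohomology vanishes.

If $\cP_j$ consists of polynomials of degree $k$, then our bundle is a direct
summand of $S^kE^*\otimes\Lambda$. The canonical bundle of $\PP(E)$ is
$\omega=p^*\Lambda\otimes\cO(-r)$. Therefore
$$H^i(M,S^kE^*\otimes\Lambda)=H^i(\PP(E),\omega\otimes\cO(k+r))\, .$$
For $i>0$ this is zero by Corollary \ref{cor=cone}(1) and Kodaira's vanishing
theorem.
\end{proof}

\subsection{The kernels of the summands}
Write $\cC_j(v,w)$ for the reproducing kernel of $\cP_j\subset L^2(B)$.

\begin{lemma}\label{lem=schur}
Let $(f_i)$ be an orthonormal basis of $\cH_j$. Then
$$\sum_i|f_i(k)(v)|^2=d(\mu_j+\delta)\,\cC_j(v,v)\qquad(k\in K,\ v\in V)\, .$$
\end{lemma}

\begin{proof}
Consider the operator $T(k)=\sum_i\la\,\cdot\,,f_i(k)\ra f_i(k)$ on $\cP_j$. It
does not depend on the choice of the basis. Since $K$ acts unitarily on $\cH_j$
by left translation, it does not depend on $k$ either. The transformation rule
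of the $f_i$ under right translation by $L$ then shows that $T$ commutes with
$L$. By Schur's lemma $T$ is a scalar. Its trace is
$\int_K\sum_i\|f_i(k)\|^2\,dk=\dim\cH_j$, so the scalar is $d(\mu_j+\delta)$ by
Lemma \ref{lem=dim}. With $c_v=\cC_j(\cdot,v)$ the sum in question equals
$\la Tc_v,c_v\ra$, and the lemma follows.
\end{proof}

\section{The Bergman kernel}

\noindent
We now sum the kernels of the previous section. The factor $d(\mu_j+\delta)$
will be absorbed by a differential operator on the fibre.

\begin{lemma}\label{lem=L}
There is a differential operator $\cL$ on $V$ which is a linear combination of
products of at most $m$ linear holomorphic vector fields, and which satisfies
$$\cL q=d(\mu_j+\delta)\,q\qquad(q\in\cP_j)$$
for all $j$.
\end{lemma}

\begin{proof}
We have $\mu+\delta+\rho=(\mu+\rho_L)+(\delta+\rho_N)$. The Weyl group of $L$
fixes $\delta+\rho_N$ and permutes $\Delta_N$. So by (\ref{eq=d}),
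$d(\mu+\delta)$ is a polynomial of degree $m$ in $\mu+\rho_L$ which is invariant
under this group. The Harish-Chandra isomorphism provides a central element of
degree at most $m$ in the enveloping algebra of $\fl_\C$ which acts on each
$W_\mu$ by $d(\mu+\delta)$. Its image under the antipode acts on $W_\mu^*$ by
the same scalar. Let $\cL$ be the operator by which this image acts on $\C[V]$.
It has the required form because $\fl_\C$ acts by linear vector fields.
\end{proof}

The Bergman kernel of $B$ is a power of the Cauchy kernel:
\begin{equation}\label{eq=ball}
\cC(v,w)=\frac{r!}{\pi^r}\cdot\frac{1}{(1-\la v,w\ra)^{r+1}}
=\sum_j\cC_j(v,w)\qquad(v,w\in B)\, .
\end{equation}
We let $\cL$ act on the first variable.

\begin{theorem}\label{th=kernel}
For all $k\in K$ and $v\in B$ one has
\begin{equation}\label{eq=kernel}
\cB([k,v])=(\cL\,\cC)(v,v)\, .
\end{equation}
In particular
$$\cB(x)=\frac{\varphi(x)}{(1-\|x\|^2)^{n+1}}\qquad(x\in D)$$
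with a function $\varphi$ which is real analytic on all of $E$, and $Y$ is
log-free.
\end{theorem}

\begin{proof}
By (\ref{eq=dec}), Lemma \ref{lem=schur} and Lemma \ref{lem=L},
$$\cB([k,v])=\sum_jd(\mu_j+\delta)\,\cC_j(v,v)=\sum_j(\cL\,\cC_j)(v,v)\, .$$
For fixed $w$ the series (\ref{eq=ball}) consists of holomorphic functions of
$v$ and converges locally uniformly. So it may be differentiated term by term,
which proves (\ref{eq=kernel}).

A linear vector field preserves the degree in $v$, and it maps $\la v,w\ra$ to
a sesquilinear form. By induction on the number of factors we obtain
\begin{equation}\label{eq=partial}
(\cL\,\cC)(v,w)=\sum_{i=0}^m\frac{q_i(v,w)}{(1-\la v,w\ra)^{r+1+i}}\, ,
\end{equation}
where $q_i$ is a polynomial of bidegree $(i,i)$ in $(v,\overline w)$. As
$n=m+r$, the function $(1-\|v\|^2)^{n+1}\cB([{\bf 1},v])$ is a polynomial in $v$
and $\overline v$. It is $L$-invariant, and so it defines a real analytic
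function $\varphi$ on $E=K\times_LV$.
\end{proof}

\begin{remark}\label{rem=szego}
(a) The full kernel $\cB(x,y)=\sum f_i(x)\otimes\overline{f_i(y)}$ is rational.
Indeed,
$$(1-\la\kappa(x),\kappa(y)\ra)^{n+1}\,\cB(x,y)$$
is a series of terms which are holomorphic in $(x,\overline y)$ and of bidegree
$(k,k)$ along the fibres. By (\ref{eq=partial}) the terms with $k>m$ vanish on
the diagonal, hence everywhere. The remaining terms are algebraic, since $M$ is
projective.
\par\noindent (b) Give $Y$ the measure $\nu_Y$ which is composed of the
invariant probability measures on $M$ and on $S$. By (N) all $\mu_j$ are
dominant for $\Delta^+$. So the argument above applies to the Hardy space of
$(Y,\nu_Y)$, with $\delta$ replaced by $0$ and $\cC$ by $(1-\la v,w\ra)^{-r}$.
The Szeg\H{o} kernel for $\nu_Y$ is therefore rational as well. In general
$\nu_Y$ is not the contact volume which is used in \cite{lt04,ez10,alz13}. We
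return to this point in Section \ref{s=example}.
\end{remark}

\section{Infinitesimal automorphisms}

\noindent
In this section we show that $Y$ has only the obvious symmetries, even locally.

\begin{definition}
An {\it infinitesimal automorphism} on an open subset of $Y$ is a real vector
field whose local flow preserves the CR structure. We say that $Y$ is {\it
locally homogeneous at} $y$ if the germs of infinitesimal automorphisms at $y$
span $T_yY$.
\end{definition}

For real analytic CR manifolds this agrees with the other customary notions of
local homogeneity \cite{z07}. Let $\fa$ be the Lie algebra of infinitesimal
automorphisms which are defined on all of $Y$.

We need two facts from the literature. A real analytic strictly pseudoconvex
hypersurface carries a canonical real analytic Cartan connection \cite{cm74};
in particular $\fa$ has finite dimension. Further, on a simply connected
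manifold with a real analytic Cartan connection every germ of an infinitesimal
automorphism extends uniquely to a global one \cite{a79,me11}. So $\fa$ is also
the algebra of germs at any point of $Y$.

Let $R\in\fa$ be the generator of the circle action $y\mapsto e^{i\theta}y$.

\begin{lemma}\label{lem=central}
$R$ is central in $\fa$.
\end{lemma}

\begin{proof}
The circle acts on $\fa_\C$ with integral weights, and complex conjugation
interchanges the weights $j$ and $-j$. So it is enough to show that an element
$\xi\in\fa_\C$ with $[R,\xi]=ij\xi$ and $j<0$ is zero.

The function $\xi\kappa:Y\to U$ is a CR function of weight $j+1$. A scalar CR
function of weight $k$ is a holomorphic section of $\cO(k)$ over $\PP(E)$. It
is zero if $k<0$ and constant if $k=0$. Hence $\xi\kappa$ is a constant vector
$u\in U$.

This vector is tangent to $C$ at each point of $\kappa(Y)$. As $C$ is a cone,
it is tangent at each point of $C\setminus\{0\}$. Consequently the algebraic
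set $C$ is invariant under translation by $\C u$. If $u\neq 0$, this
contradicts Corollary \ref{cor=cone}(2). Thus $\xi\kappa=0$.

By Lemma \ref{lem=emb} this means that $\xi$ is of type $(0,1)$. Its real and
imaginary parts are then contact vector fields which are tangent to the contact
distribution. Such fields vanish.
\end{proof}

For the rest of this section we assume that
$$\text{the natural map $\fg\to H^0(M,TM)$ is bijective}\, .\leqno{\rm (A)}$$
This holds for $K={\rm SU}(m+1)$ and $M=\PP^m$, the only case which we shall
need. The subalgebra generated by $\fn$ and $\fn^*$ is an ideal of $\fg$. The
complementary ideal lies in $\fl_\C$ and so acts trivially on $M$. Hence (A)
implies that $\fn$ and $\fn^*$ generate $\fg$.

The group ${\rm U}(V)^L$ of unitary operators which commute with $L$ acts on the
fibres of $E$. We write $\fu(V)^L$ for its Lie algebra.

\begin{proposition}\label{prop=aut}
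$\fa=\fk\oplus\fu(V)^L$. In particular, if $L\times{\rm U}(V)^L$ is not
transitive on $S$, then $Y$ is not locally homogeneous at any point.
\end{proposition}

\begin{proof}
Clearly $\fk\oplus\fu(V)^L\subseteq\fa$. Let $\xi\in\fa$, and extend its flow to
$E^\times$ by positive homogeneity. By Lemma \ref{lem=central} the extended flow
commutes with $\C^\times$. So its differential is complex linear both on the
radial complex line and on the complex tangent spaces of the level sets of the
norm. Thus $\xi$ is the real part of a $\C^\times$-invariant holomorphic vector
field on $E^\times$. Since $r\geq 2$, this field extends over the zero section
by Hartogs' theorem. In a local trivialization with coordinates $(z,v)$,
invariance forces it to have the form
$b(z)\cdot\partial_z+(A(z)v)\cdot\partial_v$. We conclude that the flow consists
of unitary holomorphic automorphisms of the vector bundle $E$.

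The induced flow on $M$ preserves the curvature form of $\det E^*$. By (N) this
is a $K$-invariant K\"ahler form. By (A) the flow is generated by some
$X_1+iX_2$ with $X_1,X_2\in\fk$. Then the vector field of $iX_2$ preserves the
volume. Up to sign it is the gradient of a Hamiltonian of $X_2$. This
Hamiltonian is therefore harmonic, hence constant, and $X_2=0$.

After subtracting $X_1$ we may assume that $\xi$ is a skew-Hermitian holomorphic
endomorphism of $E$. View it as a function $A:K\to{\rm End}(V)$ with
$A(kl)=l^{-1}A(k)l$. As $A$ is holomorphic and $N$ acts trivially on $V$, it is
annihilated by the left invariant complex vector fields from $\fn$. Taking
adjoints and using $A^*=-A$, we see that it is also annihilated by those from
$\fn^*$. These fields generate $\fg$. So $A$ is constant, and its value lies in
$\fu(V)^L$.

If $Y$ is locally homogeneous at some point, then the compact group
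$K\times{\rm U}(V)^L$ has an open orbit in $Y$. It is then transitive on $Y$,
and $L\times{\rm U}(V)^L$ is transitive on $S$.
\end{proof}

Together with Theorem \ref{th=kernel} this yields our main result.

\begin{theorem}\label{th=main} The following assertions hold:
\begin{enumerate}
\item For each $n\geq 3$ the manifold $S^2\times S^{2n-3}$ carries infinitely
many inequivalent real analytic, strictly pseudoconvex, log-free CR structures
which are not locally homogeneous at any point.
\item For each $n\geq 5$ there is a compact, simply connected, real analytic,
strictly pseudoconvex, log-free CR manifold of dimension $2n-1$ whose algebra of
germs of infinitesimal automorphisms is $\fu(3)$ at every point. It is not
locally homogeneous at any point.
\end{enumerate}
All these manifolds bound domains with rational Bergman kernel.
\end{theorem}

\begin{proof}
(1) Take $K={\rm SU}(2)$, $M=\PP^1$, $r=n-1$ and
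$E=\bigoplus_{i=1}^r\cO_{\PP^1}(-a_i)$ with distinct positive integers $a_i$.
Then (N) and (A) hold. The group $L\times{\rm U}(V)^L$ acts on $S$ through the
diagonal torus, so its orbits have codimension at least $r-1\geq 1$. Theorem
\ref{th=kernel} and Proposition \ref{prop=aut} show that $Y$ is log-free and
nowhere locally homogeneous.

Put $\sigma=\sum a_i$. An oriented real vector bundle of rank at least $3$ over
$S^2$ is determined by its second Stiefel--Whitney class. Hence $Y$ is
diffeomorphic to $S^2\times S^{2r-1}$ when $\sigma$ is even. The complex tangent
bundle of $Y$ is stably isomorphic to $TE|_Y$. Its first Chern class is
therefore $2-\sigma$ times a generator of $H^2(Y,\Z)\simeq\Z$. So different
values of $\sigma$ give inequivalent structures.

\par (2) Take $K={\rm SU}(3)$, with simple roots $\alpha_1,\alpha_2$ and
fundamental weights $\omega_1,\omega_2$. Let $\Delta_L^+=\{\alpha_2\}$, so that
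$M=\PP^2$ and $L\simeq{\rm U}(2)$. Put $r=n-2$ and $V=W_\lambda$ with
$\lambda=\omega_1+(r-1)\omega_2$. The weights of $V$ are $\lambda-j\alpha_2$,
$0\leq j<r$. On the coroots of $\alpha_1$ and $\alpha_1+\alpha_2$ they take the
values $1+j$ and $r-j$, so (N) holds. As $V$ is irreducible, Proposition
\ref{prop=aut} gives $\fa=\mathfrak{su}(3)\oplus\R\simeq\fu(3)$. The scalars of
modulus one already lie in the image of $L$. Hence the orbits in $S$ have
dimension at most $4<2r-1$.

The last assertion is Remark \ref{rem=szego}(a).
\end{proof}

\begin{remark}
(a) The bound $n\geq 3$ is sharp, since for $n=2$ log-free boundaries are
locally spherical \cite{gr87,b88}.
\par\noindent (b) A small open piece of $Y$ is part of the boundary of a bounded
strictly pseudoconvex domain in $\C^n$. Because the logarithmic term is local,
it vanishes to infinite order along this piece.
\end{remark}

\section{The example of bundles over the projective line}\label{s=example}

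\noindent
We now make the case $E=\bigoplus_{i=1}^r\cO_{\PP^1}(-a_i)$ explicit. Let
$1\leq a_1\leq\ldots\leq a_r$ and $\sigma=\sum a_i$. Over the affine line we
have coordinates $(z,v_1,\ldots,v_r)\in\C^{r+1}$. Put
$$s_i=(1+|z|^2)^{a_i}|v_i|^2,\qquad s=\sum_is_i,\qquad h=\sum_ia_is_i\, .$$
Up to one fibre, $D$ is the complete Reinhardt domain $\{s<1\}$ in $\C^{r+1}$.

We identify weights with integers. Then $d(\lambda)=\lambda+1$ and
$\delta=\sigma-2$. The monomial $v_1^{k_1}\cdots v_r^{k_r}$ spans a module
$\cP_j$ with $\mu_j=\sum a_ik_i$. Hence
$$\cL=\sum_{i=1}^ra_iv_i\frac{\partial}{\partial v_i}+\sigma-1\, .$$
The density of $\nu$ is $\pi^{-1}(1+|z|^2)^{\sigma-2}$. So Theorem
\ref{th=kernel} says that the Bergman kernel of $\{s<1\}$ for Lebesgue measure
is
\begin{equation}\label{eq=explicit}
\frac{r!}{\pi^{r+1}}\,(1+|z|^2)^{\sigma-2}\cdot
\frac{(\sigma-1)(1-s)+(r+1)h}{(1-s)^{r+2}}
\end{equation}
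on the diagonal. As a check, insert the exponents $(1,0,\ldots,0)$, which lie
just outside our range. Then (\ref{eq=explicit}) becomes
$(r+1)!\,\pi^{-r-1}|v_1|^2(1-s)^{-r-2}$. This is the pull-back of the kernel of
the unit ball under $(z,v)\mapsto(zv_1,v_1,\ldots,v_r)$.

Finally we discuss the Szeg\H{o} kernel. As in \cite{lt04,ez10,alz13} we give
the circle bundle $Y\to\PP(E)$ the contact volume
$\vartheta\wedge(d\vartheta)^r$, where $\vartheta$ is the connection form. Let
$\cS$ be the reproducing kernel of the corresponding Hardy space, restricted to
the diagonal.

\begin{proposition}\label{prop=szego}
If the $a_i$ are not all equal, then the coefficient of the logarithmic term of
$\cS$ does not vanish identically on $Y$.
\end{proposition}

\begin{proof}
Up to a constant, $d\vartheta$ is the restriction of
$i\partial\overline\partial\log s$. At $z=0$ this form is the sum of the
Fubini--Study form of the fibre and of $(h/s)\,i\,dz\wedge d\overline z$. By
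$K$-invariance the contact volume is a constant multiple of $h\,d\nu_Y$.

Under the diagonal torus the Hardy space is the orthogonal sum of the spaces
$$H^0\big(\PP^1,\cO_{\PP^1}(\textstyle\sum a_ik_i)\big)\cdot
v_1^{k_1}\cdots v_r^{k_r}\, .$$
Let $y\in Y$ be the point with $z=0$ and $v=(1,0,\ldots,0)$. Only the exponents
$(k,0,\ldots,0)$ contribute to the kernel on the complex line through $y$. The
image of $\nu_Y$ under $(s_1,\ldots,s_r)$ is the uniform measure on the simplex,
and Dirichlet's integral gives
$$\int_Ys_1^k\,h\ d\nu_Y=(r-1)!\cdot\frac{a_1k+\sigma}{(k+1)\cdots(k+r)}\, .$$
The summand with exponent $(k,0,\ldots,0)$ has dimension $a_1k+1$. By
$K$-invariance its kernel on the diagonal is a constant multiple of $s_1^k$.
Therefore, with a constant $c>0$,
$$\cS(\sqrt{\tau}\,y)=c\sum_{k=0}^\infty(k+1)\cdots(k+r)\,
\frac{a_1k+1}{a_1k+\sigma}\,\tau^k\qquad(0\leq\tau<1)\, .$$
Put $\gamma=\sigma/a_1$. As $a_1$ is minimal and the $a_i$ are not all equal, we
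have $\gamma>r$. Also $\sigma\neq 1$. So the numerator does not vanish at
$k=-\gamma$, and the coefficient of $\tau^k$ equals a polynomial in $k$ plus
$\beta/(k+\gamma)$ with $\beta\neq 0$. It follows that $\cS(\sqrt\tau\,y)$ is the
sum of a rational function of $\tau$, of $-\beta\log(1-\tau)$, and of a bounded
function. Hence the logarithmic coefficient is not zero at $y$.
\end{proof}

Thus the Bergman kernel of a disc bundle can be rational while the Szeg\H{o}
kernel of its circle bundle has a logarithmic singularity. The simplest case is
$E=\cO_{\PP^1}(-1)\oplus\cO_{\PP^1}(-2)$. Here $\PP(E)$ is the projective plane
blown up in a point, and $Y$ is the five-dimensional link of the cone over the
cubic scroll in $\PP^4$.

\end{document}
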